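\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Mat}{{\mathsf M}}
\newcommand{\Sk}{{\mathsf O}}
\newcommand{\Gp}{{\mathsf K}}
\newcommand{\abs}[1]{{\left|#1\right|}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ratl}{\dashrightarrow}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\sing}{{\operatorname{sing}}}
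\newcommand{\sm}{{\operatorname{sm}}}
\newcommand{\net}{{\operatorname{net}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\git}{/\!\!/}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
{\theoremstyle{citing}
\newtheorem*{custom}{}}
\numberwithin{equation}{section}

\title[Arbitrary cubics]{Twisted cubics on arbitrary cubic fourfolds~--- \\ On symplecticity and the period map}
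\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the family of symplectic eightfolds of Lehn, Lehn, Sorger and van Straten to a projective family over the space of all cubic fourfolds. The fiber $Z(Y)$ is built from determinantal representations of the cubic surfaces on $Y$, and it contains $Y$. We prove that $Z(Y)$ is a symplectic variety of dimension eight if and only if $Y$ has at worst simple singularities, whether or not $Y$ contains a plane. In this case $Y$ is Lagrangian. We also prove that $Z(Y)$ is a semi-log canonical eightfold if and only if the period map is regular at $Y$, and we determine where the family is flat and where it is smooth. The main tool is an identity between the volume of $Z(Y)$ and the Hodge norm of the Griffiths residue of $Y$.
\end{abstract}

\maketitle

\setlength{\parindent}{0em}
\setcounter{tocdepth}{1}
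\tableofcontents

\section{Introduction}\label{sec intro}

Let $Y\subset\P^5$ be a smooth cubic fourfold without planes and let $M_3(Y)$ be its space of generalized twisted cubics. Lehn, Lehn, Sorger and van Straten \cite{LLSvS} found morphisms
\[
M_3(Y)\xrightarrow{\ a\ }Z'(Y)\xrightarrow{\ b\ }Z(Y),
\]
where $a$ is a smooth $\P^2$-fibration and $b$ is the blow-up of an irreducible symplectic eightfold along a Lagrangian copy of $Y$. C.~Lehn \cite{Le} obtained the same picture, with $b$ birational and $Z(Y)$ a singular symplectic variety in the sense of \cite{Be1}, under two hypotheses: the singularities of $Y$ are simple, and $Y$ contains no plane.

In this article we show that the second hypothesis is not needed for symplecticity and that the first one is necessary. To do so we define $Z'(Y)$ and $Z(Y)$ for every cubic hypersurface in $\P^5$.

\begin{custom}[Theorem \ref{theorem contraction} and Proposition \ref{proposition flat}]
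The eightfolds of \cite{LLSvS} and \cite{Le} are fibers of a projective morphism $p:\sZ\to H^0(\P^5,\sO(3))$, where $\sZ$ has canonical singularities and trivial canonical bundle. For every cubic fourfold $Y$ there is a closed immersion $\iota:Y\into Z(Y)$ into the corresponding fiber. The morphism $p$ is flat along $Z(Y)$ if and only if $Y$ is normal and not a cone over a plane curve.
\end{custom}

Let $Z^\net(Y)$ be the variety of pairs consisting of a smooth cubic surface cut out on $Y$ by a $3$-plane and one of its $72$ nets of twisted cubics. It is an open subset of $Z(Y)$. Our main result is the following.

\begin{custom}[Theorem \ref{theorem main}]
For an arbitrary cubic fourfold $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ has at worst simple singularities.
\item $Z(Y)$ is a symplectic variety of dimension $8$.
\item $Z(Y)$ is a normal variety of dimension $8$ with canonical singularities.
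\item $Z^\net(Y)$ has an irreducible component which is not uniruled.
\end{enumerate}
If they hold, then $b:Z'(Y)\to Z(Y)$ is a birational morphism of varieties, $Z(Y)$ is smooth along $Y^\reg$, and $Y$ is a Lagrangian subvariety.
\end{custom}

Condition (4) does not involve our compactification. So if the singularities of $Y$ are not simple, no other compactification is symplectic either. If they are simple, $Z(Y)$ has a symplectic resolution of $K3^{[4]}$-type, see Corollary \ref{corollary resolution}. The $\P^2$-fibration $a$ always exists over the set of $3$-planes which cut $Y$ in an integral surface. It exists over the whole Grassmannian only if $Y$ contains no plane, see Proposition \ref{proposition fibration}, so this part of the theorem of \cite{Le} cannot be extended.

The next class of singularities can be characterized as well.

\begin{custom}[Theorem \ref{theorem slc}]
The scheme $Z(Y)$ is semi-log canonical of dimension $8$ if and only if the period map, as a rational map to the Baily--Borel compactification, is regular at $Y$.
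\end{custom}

By work of Laza, Looijenga and Park the last condition says that the minimal exponent of $Y$ is at least $2$, see Remark \ref{remark explicit}. Finally, Theorem \ref{theorem singular locus} lists the singular points of $Z(Y)$. It shows that the cubics considered in \cite{LLSvS} are the only ones for which $Z(Y)$ is a smooth eightfold. We do not classify the analytic types of the singularities.

Apart from \cite{LLSvS,Le}, the closest earlier work is the following. Ouchi \cite{Ou} embedded a very general cubic containing a plane as a Lagrangian into an eight-dimensional moduli space of stable objects. Such moduli spaces exist for all smooth cubics \cite{BLMNPS}, and they give back $Z(Y)$ when there is no plane \cite{LPZ}. Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} showed that a degeneration of hyperk\"ahler manifolds with finite monodromy can be filled in smoothly after base change and birational modification. They also studied the birational type of the limit of $Z(Y)$ at the secant variety of the Veronese surface. For varieties of lines on singular cubics see \cite{Le,Ya}.

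\subsection*{Structure of the article}
We work with the total space of the family and pass to fibers only at the end. In section \ref{sec determinantal} we enlarge the space of determinantal representations of \cite{LLSvS} so that the determinant may vanish. The contraction is carried out in section \ref{sec contraction}. It uses the line bundle and the vanishing argument of \cite{LLSvS,Le}, now on a total space whose singularities are known to be canonical. Section \ref{sec periods} contains the key identity: the volume of $Z(Y)$ with respect to a generator of $\omega_\sZ$ is a constant times the fourth power of the squared Hodge norm of the Griffiths residue of $Y$. The growth of this norm is governed by the theorem of Laza and Looijenga. In section \ref{sec symplectic} we read off the singularities of $Z(Y)$ from the growth of the volume. The idea of doing so comes from the theory of Calabi--Yau degenerations, see \cite{Wa,To,Ta,BJ}. It replaces Starr's birational model, on which the proof in \cite{Le} rests. Section \ref{sec singular} treats the singular locus and does not depend on sections \ref{sec periods} and \ref{sec symplectic}.

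\subsection{Notations}
We work over $\C$ and write $\P^5=\P(V)$ with $V=H^0(\P^5,\sO(1))$. A \emph{cubic fourfold} is the zero scheme $Y$ of any non-zero element $f$ of the $56$-dimensional affine space $\A:=S^3V$. Simple singularities are isolated singularities of type ADE. We denote by $\A^\circ\subset\A^s\subset\A$ the open sets of smooth cubics without planes and of cubics with at worst simple singularities. The discriminant is irreducible and its general point is a nodal cubic, so $\A\setminus\A^s$ has codimension $\geq2$.

The Grassmannian $G=\Gr(V,4)$ parametrizes $3$-planes $P\subset\P^5$, and we put $S_P=Y\cap P$. The Pl\"ucker line bundle on $G$ and its pullbacks are denoted by $B$. We abbreviate (semi-)log canonical by (s)lc and follow \cite{KM,Ko} for singularities of pairs.

\section{Determinantal representations and the \texorpdfstring{$\P^2$}{P2}-fibration}\label{sec determinantal}

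Let $W$ be a vector space of dimension four and let $\Mat$ be the $36$-dimensional space of $3\times3$-matrices with entries in $W$. The $17$-dimensional group $\Gp=(\GL_3\times\GL_3)/\{(c,c^{-1})\mid c\in\C^*\}$ acts by $(g,g')A=gA{g'}^\top$. The kernel $\Gp_1$ of the character $\chi=\det g\det g'$ is the image of $\SL_3\times\SL_3$. Stability refers to $\chi$. The action on stable matrices is free, and a matrix with irreducible determinant is stable. For a column vector $y\in W^3$ we put
\[
\kappa(y)=\begin{pmatrix}0&-y_3&y_2\\ y_3&0&-y_1\\ -y_2&y_1&0\end{pmatrix}.
\]
For $g\in\GL_3$ and a symmetric matrix $\Sigma$ one has
\begin{equation}\label{eq kappa}
g\kappa(y)g^\top=\kappa\big(\det g\cdot (g^\top)^{-1}y\big),\quad \operatorname{adj}\kappa(y)=yy^\top,\quad \det(\Sigma+\kappa(y))=\det\Sigma+y^\top\Sigma y .
\end{equation}
We use the following facts from \cite[\S\S2--3]{LLSvS}, in particular Corollary 3.11 and Theorem 3.13 there.
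\begin{itemize}
\item[(D1)] The semistable matrices with determinant zero are the $\Gp$-translates of the $\kappa(y)$ with $y_1,y_2,y_3$ linearly independent. They are stable.
\item[(D2)] Let $H$ be the blow-up of $\Mat^{ss}\git\Gp$ along the locus of these matrices. The determinant defines a morphism $H\to\P(S^3W^\vee)$. Its fiber over a surface with at worst ADE singularities is finite. Over a smooth surface it has $72$ points, one for each net of twisted cubics. A normal cubic surface with a non-ADE singularity is a cone over a smooth plane cubic.
\item[(D3)] Over the locus of integral surfaces, the relative Hilbert scheme of generalized twisted cubics on cubic surfaces is a smooth $\P^2$-fibration over $H$.
\end{itemize}

A cubic fourfold may contain a $3$-plane, so we have to allow the zero form as an equation. We therefore start from the affine variety $N:=\Mat\git\Gp_1$ and the morphism $\det:N\to S^3W$.

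\begin{proposition}\label{proposition nbar}
There are a $\GL(W)$-equivariant open immersion $N\subset\bar N$ of varieties and an equivariant projective morphism $\delta:\bar N\to S^3W$ extending $\det$ with the following properties.
\begin{enumerate}
\item $N$ is factorial, and $\bar N$ is normal and Gorenstein with canonical singularities.
\item $D_W:=\bar N\setminus N$ is a smooth prime divisor in the smooth locus of $\bar N$. There are equivariant isomorphisms
\[
D_W\cong\{(x,s)\in\P(W)\times S^3W\mid \operatorname{mult}_xs\geq2\},\qquad \sO(D_W)|_{D_W}\cong\sO_{\P(W)}(1)\otimes(\det W)^{-1}.
\]
\item Over $S^3W\setminus\{0\}$, the morphism $\delta$ is the pullback of $H\to\P(S^3W^\vee)$, and $D_W$ is the pullback of the exceptional divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sk\subset\Mat^{ss}$ be the zero scheme of the determinant and $I$ its ideal. The entries of $A\in\Sk$ span a hyperplane $U\subset W$ and hence define a point $x\in\P(W)$. By (D1) and \eqref{eq kappa} the matrices with given $x$ form one free orbit, so $\Sk$ is irreducible of dimension $20$. The differential of $\det$ at $\kappa(y)$ is $A'\mapsto y^\top A'y$. Its image is the space $S^2U\cdot W$ of cubics singular at $x$, which has dimension $16=36-20$. Thus $\Sk$ is smooth, and the differential identifies its normal space with $S^2U\cdot W$.

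Let $\Gp$ act on triples $(A,t,s)\in\Mat\times\C\times S^3W$ through $\chi$ on $t$ and trivially on $s$. The group $\GL(W)$ acts on $A$ and $s$. A triple is semistable if and only if $A$ is semistable or $t\neq0$. Let $\hat N$ be the closure of $\{t\neq0,\ \det A=ts\}$ in the semistable locus and put
\[
\bar N:=\hat N\git\Gp\ \subset\ \Proj\big(\C[\Mat]^{\Gp_1}[t]\big)\times S^3W .
\]
This variety is projective over $S^3W$, and its open subset $t\neq0$ is $N$. The part of $\hat N$ lying over $\Mat^{ss}$ is $\Spec\sO[t,It^{-1}]$, the deformation to the normal cone of $\Sk$. It is smooth, and $t=0$ cuts out the normal bundle of $\Sk$, which is the set of $(A,0,s)$ with $A\in\Sk$ and $s\in S^2U\cdot W$. Near this divisor $A$ is stable, so $\hat N\to\bar N$ is a principal $\Gp$-bundle there. This proves (2) except for the last formula, and shows that $\sO(D_W)|_{D_W}$ is pulled back from the line bundle $(\Sk\times\C)/\Gp$ on $\P(W)$.

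Any two bases $y,y'$ of $U$ are related by $y'=\det g\cdot(g^\top)^{-1}y$ for some $g$. The unique element of $\Gp$ taking $\kappa(y)$ to $\kappa(y')$ is then $(g,g)$. It multiplies both $t$ and $y_1\wedge y_2\wedge y_3$ by $(\det g)^2$. Hence $(\kappa(y),t)\mapsto t/(y_1\wedge y_2\wedge y_3)$ is an equivariant isomorphism of our line bundle with $(\det U)^{-1}=\sO(1)\otimes(\det W)^{-1}$.

As $\Gp_1$ is connected and semisimple, $N$ is factorial. It has rational singularities by \cite{Bo}, so it is Gorenstein and canonical. Together with (2) this gives (1).

If $s\neq0$, then $A$ is semistable and $t$ is determined by $(A,s)$. So this part of $\hat N$ is the pullback of the closure of the graph of $\det:\Mat^{ss}\ratl\P(S^3W^\vee)$, which is the blow-up of $\Mat^{ss}$ along $\Sk$. Dividing by $\Gp$ yields (3).
\end{proof}

\begin{lemma}\label{lemma fibers}
\begin{enumerate}
\item Every complete curve in a fiber of $\delta$ meets $D_W$, and all fibers have dimension $\leq4$.
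\item The morphism $\delta$ is \'etale over the locus of smooth surfaces.
\item If $s\neq0$ defines a non-normal surface or a cone, then $\delta^{-1}(s)\cap N$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $N$ is affine and the Cartier divisor $D_W$ meets each fiber in a subset of $\P(W)$. Over the smooth surfaces $\delta$ is finite with Cohen--Macaulay source, hence flat. All its fibers there have the same cardinality, which gives (2).

For (3) suppose first that $s=y_3q$ has a linear factor. Choose $y_1,y_2$ such that $y_1,y_2,y_3$ define a point of $\{q=0\}$ and write $q=\sum a_iy_i$. Let $A_\mu$ be obtained from $\kappa(y)$ by multiplying the third column by $\mu$ and then adding $(a_1,a_2,a_3)^\top$ to it. By \eqref{eq kappa} we have $\det A_\mu=s$. Dividing the third column by $\mu$ shows that the class of $(A_\mu,1,s)$ tends to that of $(\kappa(y),0,s)$ as $\mu\to\infty$. The limit is not in $N$, so the family is not constant.

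An integral non-normal cubic surface is singular along a line $y_1=y_2=0$. Choose $y_3$ independent of $y_1,y_2$. Then $s=y^\top\Sigma y$ for a symmetric $\Sigma\in\Mat$ whose third row and column vanish. The matrix $A_\mu=\Sigma+\kappa(y_1,y_2,\mu^2y_3)$ has determinant $s$. For $g=\operatorname{diag}(\mu^{-1},\mu^{-1},\mu)$ the element $(g,g)$ takes $(A_\mu,1)$ to $(\kappa(y)+\mu^{-2}\Sigma,\mu^{-2})$, and we conclude as before.

A normal cone has a smooth plane cubic as its base. Every non-trivial line bundle of degree zero on this curve gives a determinantal representation \cite[Proposition 3.1]{Be2}. These are stable and pairwise inequivalent.
\end{proof}

Now let $W$ be the universal quotient bundle on $G$. By equivariance we get a Zariski locally trivial bundle $\bar\sN\to G$ with fiber $\bar N$ and a projective morphism from $\bar\sN$ to the total space of $S^3W$. Restriction of cubic forms is an affine bundle $G\times\A\to S^3W$, and we set
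\[
\sZ':=\bar\sN\times_{S^3W}(G\times\A)\xrightarrow{\ p'\ }\A .
\]
Thus $p'$ is projective, and $\sZ'$ is a Gorenstein variety of dimension $64$ with canonical singularities. It is the disjoint union of the open set
\[
\sZ^\circ=\{(f,P,[A])\mid\det A=f|_P\},
\]
which is affine over $G\times\A$, and the smooth Cartier divisor
\[
\sD=\{(f,P,x)\mid x\in P,\ \operatorname{mult}_xf|_P\geq2\},
\]
along which $\sZ'$ is smooth. Let $\sY\subset\A\times\P^5$ be the universal cubic, a vector bundle over $\P^5$. The fiber of the projection $\pi:\sD\to\sY$ over $(f,x)$ is a $\P^3$ on which $B$ has degree one if $df(x)\neq0$, and a six-dimensional Grassmannian otherwise. Proposition \ref{proposition nbar} shows that the line bundle $L:=B(\sD)$ satisfies
\begin{equation}\label{eq L}
L|_\sD\cong\pi^*\sO_\sY(1).
\end{equation}
We write $Z'(Y)$, $Z^\circ(Y)$ and $D(Y)$ for the scheme-theoretic fibers over an equation of $Y$. The open subset $Z^\net(Y)\subset Z^\circ(Y)$ where $S_P$ is smooth is \'etale over $G$ by Lemma \ref{lemma fibers}.

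\begin{proposition}\label{proposition fibration}
Let $Y$ be a cubic fourfold. Over the open set of $P\in G$ such that $S_P$ is an integral surface there is a smooth $\P^2$-fibration $a$ from $M_3(Y)$ to $Z'(Y)$. If $Y$ contains no plane, this set is all of $G$, and $Z'(Y)$ is the scheme defined in \cite{LLSvS,Le}. If $Y$ contains a plane, there is no $\P^2$-fibration $M_3(Y)\to Z'(Y)$ over $G$.
\end{proposition}

\begin{proof}
The first two assertions follow from (D3) and Proposition \ref{proposition nbar}(3) by base change along $P\mapsto f|_P$. Suppose that $Y$ contains a plane $\Pi$ and choose $P\supset\Pi$. Then $f|_P=lq$, where $l$ defines $\Pi$. Let $x$ be a point of $\{l=q=0\}$, a set of dimension $\geq1$, and let $c$ be a plane cubic in $\Pi$ singular at $x$. The ideal $l\cdot I_x+(c)$ defines a generalized twisted cubic in $P$ with an embedded point at $x$, see \cite[\S1]{LLSvS}, and it contains $lq$. So the fiber of $M_3(Y)$ over $P$ has dimension $\geq1+6$. The fiber of $Z'(Y)$ has dimension $\leq4$ by Lemma \ref{lemma fibers}.
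\end{proof}

\section{The contraction and flatness}\label{sec contraction}

\begin{lemma}\label{lemma canonical}
We have $K_{\sZ'}\sim3\sD$. The line bundle $L$ is nef over $\A$, and a curve in a fiber of $p'$ has degree zero with respect to $L$ if and only if it lies in a fiber of $\pi$.
\end{lemma}

\begin{proof}
Over the big cell of $G$ the variety $\sZ^\circ$ is the product of $N$ with an affine space, so its class group is trivial. The complement of this open set in $\sZ'$ consists of $\sD$ and of a prime divisor of class $B$. Hence $K_{\sZ'}\sim nB+m\sD$ for some integers $n,m$. For general $Y$ we have $K_{Z'(Y)}\sim3D(Y)$, because $Z'(Y)$ is the blow-up of a symplectic eightfold along $Y$ \cite[Theorem B]{LLSvS}. So $nB+(m-3)D(Y)\sim0$. Restricting to a fiber of $\pi$ gives $n=m-3$. Then $nL$ is trivial on $Z'(Y)$, and $n=0$ by \eqref{eq L}.

For curves in $\sD$ the remaining assertions follow from \eqref{eq L}. Any other curve $C$ in a fiber of $p'$ has $B\cdot C\geq0$ and $\sD\cdot C\geq0$. By Lemma \ref{lemma fibers}(1) these numbers are not both zero.
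\end{proof}

\begin{theorem}\label{theorem contraction}
There is a $\GL(V)$-equivariant factorization $\sZ'\xrightarrow{\ b\ }\sZ\xrightarrow{\ p\ }\A$ of $p'$ with the following properties.
\begin{enumerate}
\item $\sZ$ is a normal Gorenstein variety with canonical singularities and $\omega_\sZ\cong\sO_\sZ$. The morphism $p$ is projective and $p_*\sO_\sZ=\sO_\A$.
\item The morphism $b$ maps $\sZ^\circ$ isomorphically onto $\sZ\setminus b(\sD)$, and $b|_\sD=\iota\circ\pi$ for a closed immersion $\iota:\sY\into\sZ$ over $\A$.
\item The morphism $p$ is smooth at $\iota(f,x)$ whenever $df(x)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A general fiber of $p'$ is generically finite over $G$, so $B$ is big over $\A$. By Lemma \ref{lemma canonical},
\begin{equation}\label{eq nef and big}
mL-K_{\sZ'}\sim(m-3)L+3B
\end{equation}
is nef and big over $\A$ for $m\geq3$. The relative basepoint-free theorem \cite[Theorem 3.24]{KM} gives a birational morphism $b$ onto the normal variety $\sZ:=\Proj_\A\bigoplus_mp'_*L^{\otimes m}$. It contracts precisely the curves in the fibers of $\pi$. By Zariski's main theorem it identifies $\sZ^\circ$ with $\sZ\setminus b(\sD)$.

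A section of $\omega_{\sZ'}$ with divisor $3\sD$ descends to a generator of $\omega_\sZ$. It stays regular on a resolution because $\sZ'$ is canonical. So $\sZ$ is canonical, hence Cohen--Macaulay and Gorenstein. The general fiber of $p$ is connected and $\A$ is normal, so $p_*\sO_\sZ=\sO_\A$. This proves (1).

The divisor $-\sD-K_{\sZ'}\sim4B-4L$ is $b$-nef, and $b$-big since $b$ is birational. Kawamata--Viehweg vanishing \cite[Theorem 1-2-5, Remark 1-2-6]{KMM} gives $R^1b_*\sO(-\sD)=0$. Hence $\sO_\sZ\to b_*\sO_\sD$ is surjective, that is, $b_*\sO_\sD=\sO_{b(\sD)}$. We also have $\pi_*\sO_\sD=\sO_\sY$, as $\sY$ is smooth and $\pi$ is surjective with connected fibers. The two morphisms contract the same curves, so $b(\sD)\cong\sY$. This proves (2).

Over the set $df(x)\neq0$ the divisor $\sD$ is a $\P^3$-bundle, and by \eqref{eq L} its normal bundle has degree $-1$ on the fibers. By the criterion of Fujiki and Nakano \cite{FN} a neighborhood of it can be blown down to a complex manifold, which agrees with $\sZ$ by normality. So $\sZ$ is smooth at $\iota(f,x)$. The restriction of $p$ to $\sY$ is a submersion at this point, and therefore so is $p$.
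\end{proof}

We define $Z(Y)$ as the scheme-theoretic fiber of $p$ over an equation of $Y$. By equivariance the choice of equation is irrelevant. It is a connected projective scheme, it contains $Y$ as a closed subscheme, and the complement of $Y$ is $Z^\circ(Y)$. All components of $Z(Y)$ and of $Z'(Y)$ have dimension $\geq64-56=8$.

\begin{proposition}\label{proposition flat}
For a cubic fourfold $Y$ the following are equivalent.
\begin{enumerate}
\item The morphism $p$ is flat along $Z(Y)$.
\item $\dim Z(Y)=8$.
\item $Y$ is normal and not a cone over a plane curve.
\end{enumerate}
In this case $Z(Y)$ is Gorenstein with trivial dualizing sheaf. The conditions hold if $\dim Y^\sing\leq1$, and also if $Y$ is GIT semistable. For the cubics considered in \cite{LLSvS,Le}, the scheme $Z(Y)$ is the variety constructed there.
\end{proposition}

\begin{proof}
As $\sZ$ is Cohen--Macaulay and $\A$ is smooth, (1) and (2) are equivalent. The statement on the dualizing sheaf is adjunction. If (3) fails, then a general $S_P$ is non-normal or a cone, and $\dim Z^\circ(Y)\geq9$ by Lemma \ref{lemma fibers}(3).

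Assume (3). The triple points of $Y$ form a linear space, which then has dimension $\leq1$. Hence the pairs $(x,P)$ with $x\in Y^\sing\cap P$ and $\operatorname{mult}_xf|_P\geq3$ form a set of dimension at most $\max(1+6,2+5)<\dim G$. By Bertini's theorem a general $S_P$ is therefore normal and not a cone. By (D2) the general fiber of $Z'(Y)\to G$ is finite.

Suppose that $Z'(Y)$ has a component $E$ of dimension $\geq9$. Then $E$ does not dominate $G$. By Lemma \ref{lemma fibers}(1) it meets $D(Y)$, necessarily in dimension $\geq8$. The part of $D(Y)$ over $Y^\reg$ has dimension $7$, and the part over $Y^\sing$ has irreducible fibers of dimension $6$ over a base of dimension $\leq2$. So $E$ contains $\pi^{-1}(F)$ for a surface $F\subset Y^\sing$. Every $3$-plane meets $F$, so $E$ dominates $G$. This contradiction shows that $\dim Z'(Y)=8$, and (2) follows.

It is clear that $\dim Y^\sing\leq1$ implies (3). In suitable coordinates the equation of a non-normal cubic lies in $(x_0)$ or in $(x_0,x_1)^2$, and that of a cone does not involve $x_5$. These are destabilized by the weights $(5,-1,\dots,-1)$, $(2,2,-1,\dots,-1)$ and $(1,\dots,1,-5)$ respectively. So semistability implies (3).

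Under (3) the morphism $p'$ is flat along $Z'(Y)$ as well. By \eqref{eq nef and big} the higher direct images of $L^{\otimes m}$ vanish for $m\geq3$. Cohomology and base change gives $Z(Y)=\Proj\bigoplus_mH^0(Z'(Y),L^{\otimes m})$. This is the contraction of $D(Y)$ to $Y$ performed in \cite{LLSvS,Le}.
\end{proof}

\section{Periods and volumes}\label{sec periods}

Fix a generator $\Omega$ of $H^0(\P^5,\omega_{\P^5}(6))$. If $f$ defines a smooth cubic $Y$, the Griffiths residue $\alpha_f=\operatorname{Res}(\Omega/f^2)$ spans $H^{3,1}(Y)$. We put
\[
h(f):=-\int_Y\alpha_f\wedge\bar\alpha_f>0 .
\]
Let $\Lambda$ be the primitive cohomology lattice and $\Gamma$ the monodromy group. Let $\LL$ be a component of $\{\omega\in\Lambda_\C\mid\omega^2=0,\ \omega\cdot\bar\omega<0\}$, and write $h(\omega)=-\omega\cdot\bar\omega$ also on $\LL$. The period space is $\sF=\Gamma\backslash\LL/\C^*$. We denote its Baily--Borel compactification by $\sF^*$ and the period map by $\sP:\A\ratl\sF^*$. The following is the main theorem of \cite{Lo}, see also \cite{La1} and \cite[Theorem 1.1]{La2}.

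\begin{theorem}[Laza, Looijenga]\label{theorem LL}
Cubic fourfolds with at worst simple singularities are GIT stable. The period map extends to an isomorphism of their moduli space with $\sF\setminus\sH_\infty$, where $\sH_\infty$ is the image of a locally finite arrangement of hyperplanes. The identification of the automorphic line bundle with $\sO(2)$ given by $\alpha_f$ extends over this moduli space. In other words, $f\mapsto\alpha_f$ extends to a holomorphic map $\A^s\to\Gamma\backslash\LL$.
\end{theorem}

In particular, $h$ extends to a positive continuous function on $\A^s$. A modular form of weight $k$ is a $\Gamma$-invariant holomorphic function $\varphi$ on $\LL$ which is homogeneous of degree $-k$. By Hartogs' theorem $f\mapsto\varphi(\alpha_f)$ extends to an $\SL(V)$-invariant polynomial of degree $2k$ on $\A$, which we again call $\varphi$. Choose forms $\varphi_0,\dots,\varphi_r$ of some weight $k>0$ which embed $\sF^*$ into $\P^r$. They have no common zero on $\A^s$ and hence no common factor. Therefore
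\begin{equation}\label{eq regular}
\sP\text{ is regular at }f\quad\Longleftrightarrow\quad\varphi_i(f)\neq0\text{ for some }i,
\end{equation}
and in this case $f$ is semistable. We need two standard facts from the theory of Baily and Borel \cite{BB}.
\begin{itemize}
\item[(B1)] The cusp forms are a non-zero ideal in the ring of modular forms. If $\psi$ is a cusp form of weight $l$, then $h^l\abs\psi^2$ is bounded.
\item[(B2)] The function $\rho=h^k\sum\abs{\varphi_i}^2$ on $\sF$ tends to $+\infty$ at the boundary $\sF^*\setminus\sF$. In particular, it has a positive lower bound.
\end{itemize}
To see (B2), lift a sequence tending to a boundary point to vectors $\omega_n\in\LL$ whose classes converge in the Satake topology. Normalize them by $\omega_n\cdot e=1$, where $e$ is an isotropic lattice vector belonging to the boundary component. Then $h(\omega_n)\to\infty$, while the $\varphi_i(\omega_n)$ converge to homogeneous coordinates of the boundary point.

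\begin{lemma}\label{lemma growth}
Let $f_0\in\A$, and let $f_t=f_0+tg$ be a line meeting $\A^\circ$.
\begin{enumerate}
\item If $\sP$ is regular at $f_0$, then all powers $h^n$, $n\geq 1$, are integrable on some neighborhood of $f_0$.
\item If $h(f_t)=O(\abs t^{-\epsilon})$ as $t\to0$ for every $\epsilon>0$, then $\sP$ is regular at $f_0$.
\item If $h(f_t)$ is bounded as $t\to0$, then $f_0\in\A^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\varphi_i$ has no zero on a closed ball around $f_0$, and let $\psi\neq0$ be a cusp form of weight $l$. Applying (B1) to $\varphi_i^m\psi$ gives $h\leq C_m\abs\psi^{-2/(mk+l)}$ on this ball for every $m$. As $\sP$ is dominant, $\psi$ is a non-zero polynomial on $\A$. So $\abs\psi^{-\epsilon}$ is integrable on the ball for small $\epsilon>0$, and the claim follows.

(2) By (B2) we have $\sum\abs{\varphi_i(f_t)}^2\geq c_\epsilon\abs t^{k\epsilon}$ with $c_\epsilon>0$. Thus the $\varphi_i$ do not all vanish at $f_0$.

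(3) By (2) the map $\sP$ is regular at $f_0$. As $\rho(\sP(f_t))$ is bounded, (B2) shows that $\sP(f_0)\in\sF$. Since $\sF$ is locally a finite quotient of the period domain, $\sH_\infty$ is locally the zero set of one holomorphic function. If it contained $\sP(f_0)$, its preimage would have codimension $\leq1$ at $f_0$. This preimage misses $\A^s$, whose complement has codimension $\geq2$. Hence $\sP(f_0)\notin\sH_\infty$, and $\sP(f_0)=\sP(f')$ for some $f'\in\A^s$. By Theorem \ref{theorem LL} the classes of the $f_t$ in the GIT quotient converge to that of $f'$. They also converge to the class of the semistable form $f_0$. As $f'$ is stable, the two cubics are projectively equivalent.
\end{proof}

Let $\sZ^\sm\subset\sZ$ be the open set where $p$ is smooth. It contains $p^{-1}(\A^\circ)$, and it contains $Y^\reg$ for every $Y$. Fix a generator $\Theta$ of $\omega_\sZ$. It is unique up to a constant, since $p_*\sO_\sZ=\sO_\A$. Dividing it by a constant volume form on $\A$ gives a nowhere vanishing relative $8$-form $\theta$ on $\sZ^\sm$. For $f\in\A^\circ$ we put
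\[
v(f):=\int_{Z(Y)}\theta\wedge\bar\theta .
\]

\begin{proposition}\label{proposition volume}
There is a constant $c>0$ such that $v=c\,h^4$ on $\A^\circ$. Moreover, there is a holomorphic relative $2$-form $\sigma$ on $\sZ^\sm$ which for every cubic fourfold $Y$ is symplectic on $Z(Y)\cap\sZ^\sm$ and restricts to zero on $Y^\reg$.
\end{proposition}

\begin{proof}
For $f\in\A^\circ$ the universal twisted cubic induces a Hodge isometry from $H^4_{\rm prim}(Y,\Z)$ to $H^2_{\rm prim}(Z(Y),\Z)$ equipped with $-q$, where $q$ is the Beauville--Bogomolov form \cite[Theorem 1]{AG}. The universal curve exists in families, so this is an isomorphism of variations of Hodge structure on $\A^\circ$, up to a Tate twist. The images $\sigma_f$ of the $\alpha_f$ thus form a holomorphic relative symplectic form $\sigma$ over $\A^\circ$ with $q(\sigma_f,\bar\sigma_f)=h(f)$. Write $\sigma^4=u\,\theta$ with a nowhere vanishing holomorphic function $u$ on $\A^\circ$. Fujiki's relation gives
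\begin{equation}\label{eq fujiki}
\abs u^2v=c_1h^4
\end{equation}
for a constant $c_1>0$.

We show that $u$ is constant. The function $v$ is locally integrable on all of $\A$. This follows from Fubini's theorem, because $p$ is proper and $\Theta$ is regular on a resolution of $\sZ$. Near a point of $\A^s$ it also has a positive lower bound, because by Theorem \ref{theorem contraction}(3) the fiber over that point meets $\sZ^\sm$. As $h$ is positive and continuous on $\A^s$, equation \eqref{eq fujiki} shows that locally on $\A^s$ the function $u$ is bounded and $1/u$ is square integrable. So both extend holomorphically to $\A^s$, and then to $\A$ by Hartogs' theorem. In particular $u(0)\neq0$. The scalars in $\GL(V)$ act on $\Theta$ and on $\sigma$ through characters, so $u$ is homogeneous. Hence $u$ is constant and $v=c\,h^4$.

To extend $\sigma$, embed $\sZ$ into $\A\times\P^n$ and let $\eta$ be the pullback of the Fubini--Study form. On a fiber over $\A^\circ$, the form $\sigma\wedge\bar\sigma\wedge\eta^6$ is a universal positive multiple of $\abs\sigma_\eta^2\,\eta^8$. As $q(\sigma_f,\sigma_f)=q(\sigma_f,\eta)=0$, Fujiki's relation gives
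\[
\int_{Z(Y)}\sigma\wedge\bar\sigma\wedge\eta^6=c_2\,q(\eta,\eta)^3\,h(f).
\]
The number $q(\eta,\eta)$ does not depend on $f$, and $h\leq1+h^4$ is locally integrable on $\A$. So $\sigma$ is a locally square integrable section of the vector bundle $\Omega^2_{\sZ^\sm/\A}$, holomorphic outside a proper closed analytic subset. It therefore extends holomorphically to $\sZ^\sm$. The identities $\sigma^4=u\,\theta$, $d\sigma=0$ along the fibers, and $\sigma|_{Y^\reg}=0$ hold over $\A^\circ$, the last one because $H^{2,0}(Y)=0$. By continuity they hold everywhere.
\end{proof}

\section{Log canonicity and symplecticity}\label{sec symplectic}

We will use adjunction and its inversion in the following form, a special case of \cite[Theorem 4.54]{Ko}.
\begin{itemize}
\item[(A)] Let $\sX$ be a normal Gorenstein variety which is flat over a smooth variety, and let $t_1,\dots,t_n$ be local coordinates at a point $0$ of the base. Then the fiber $X_0$ is slc if and only if $(\sX,\divi(t_1\cdots t_n))$ is lc near $X_0$.
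\end{itemize}
The next estimate is well known, compare \cite{Wa,BJ}.

\begin{lemma}\label{lemma estimate}
Let $Y=\{f_0=0\}$ be a cubic fourfold with $\dim Z(Y)=8$, and let $f_t=f_0+tg$ be a line meeting $\A^\circ$. If $Z(Y)$ is slc, then $v(f_t)=O(\abs{\log\abs t}^8)$ as $t\to0$. If $Z(Y)$ is normal with canonical singularities, then $v(f_t)$ is bounded as $t\to0$.
\end{lemma}

\begin{proof}
Let $\sX$ be the restriction of $\sZ$ to the line, with the fibers over $t\neq0$, $f_t\notin\A^\circ$ removed. By Proposition \ref{proposition flat} it is flat over the line and Gorenstein. The fiber $X_0=Z(Y)$ is reduced and the other fibers are smooth. So $\sX$ is normal, and $\theta\wedge dt$ generates $\omega_\sX$. By (A) the pair $(\sX,X_0)$ is lc. If $X_0$ is canonical, the pair is plt by \cite[Theorem 5.50]{KM}.

Take a log resolution which is an isomorphism outside $X_0$. Cover its central fiber by finitely many unit polydiscs on which, up to bounded units,
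\[
t=z_0^{m_0}\cdots z_d^{m_d},\qquad\theta\wedge\frac{dt}t=z_0^{a_0}\cdots z_d^{a_d}\,\frac{dz_0}{z_0}\wedge\dots\wedge\frac{dz_d}{z_d}\wedge dz_{d+1}\wedge\dots\wedge dz_8 .
\]
We may take the unit in the first equation to be constant. The $a_i\geq0$ are log discrepancies of $(\sX,X_0)$, and we number them so that $a_0$ is the smallest. On the fiber over $t$ we use $z_1,\dots,z_8$ as local coordinates. They exhibit it as an $m_0$-sheeted cover of a subset of the region where $\abs{z_i}\geq c'\abs t$ for $1\leq i\leq d$, with a constant $c'>0$. So the polydisc contributes to $v(f_t)$ at most a constant times
\[
\prod_{i=1}^d\int_{c'\abs t}^1r^{2a_i-1}\,dr=O\big(\abs{\log\abs t}^8\big).
\]
In the plt case only the strict transform of $X_0$ has log discrepancy zero. Then $a_1,\dots,a_d>0$, and the product is bounded.
\end{proof}

\begin{theorem}\label{theorem slc}
Let $Y$ be a cubic fourfold. The scheme $Z(Y)$ is semi-log canonical of dimension $8$ if and only if the period map $\sP:\A\ratl\sF^*$ is regular at an equation $f$ of $Y$.
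\end{theorem}

\begin{proof}
If $Z(Y)$ is slc of dimension $8$, then along a general line through $f$ the function $h$ is $O(\abs{\log\abs t}^2)$ by Lemma \ref{lemma estimate} and Proposition \ref{proposition volume}. Lemma \ref{lemma growth}(2) applies.

Conversely, let $\sP$ be regular at $f$. Then $Y$ is semistable by \eqref{eq regular}, so $p$ is flat along $Z(Y)$ by Proposition \ref{proposition flat}. Let $t_1,\dots,t_{56}$ be affine coordinates centered at $f$ and put $\tau=t_1\cdots t_{56}$. Let $U$ be a small ball around $f$ and $0<\lambda<1$. Up to a constant factor we have
\[
\int_{p^{-1}(U)}\abs\tau^{-2\lambda}\,\Theta\wedge\bar\Theta=\int_Uh^4\abs\tau^{-2\lambda}.
\]
The function $\abs\tau^{-2\lambda}$ lies in $L^e(U)$ for some $e>1$. By Lemma \ref{lemma growth}(1) and H\"older's inequality the right hand side is finite. Computing the left hand side on a log resolution, we see that its finiteness means that $(\sZ,\lambda\divi\tau)$ is klt along $Z(Y)$. Letting $\lambda\to1$ shows that $(\sZ,\divi\tau)$ is lc near $Z(Y)$. We conclude by (A).
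\end{proof}

\begin{remark}\label{remark explicit}
The cubics in Theorem \ref{theorem slc} are known explicitly. Building on \cite{La2,Lo}, Park \cite[\S1]{Pa} shows that a cubic fourfold with minimal exponent $\geq2$ is semistable, and that among semistable cubics these are precisely the points where $\sP$ is regular. So $Z(Y)$ is an slc eightfold exactly when the minimal exponent of $Y$ is $\geq2$, that is, when $Y$ is $1$-Du Bois. An example is $x_0x_1x_2+x_3x_4x_5=0$, which is singular along nine lines and contains nine $3$-planes. For the secant variety of the Veronese surface, and for the cone over a smooth cubic threefold, $Z(Y)$ is a flat limit which is not slc. This remark is not used in our proofs.
\end{remark}

One more lemma is needed to make the converse independent of the compactification.

\begin{lemma}\label{lemma uniruled}
Let $Z$ be a connected projective Gorenstein scheme with $\omega_Z\cong\sO_Z$. Let $E$ be an irreducible component at whose generic point $Z$ is reduced. If $E$ is not uniruled, then $Z=E$ is a normal variety with canonical singularities.
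\end{lemma}

\begin{proof}
Let $\nu:E^\nu\to Z$ be the normalization of $E$. By duality, $\nu_*\omega_{E^\nu}=\mathcal{H}om(\nu_*\sO_{E^\nu},\sO_Z)$. Evaluation at $1$, followed by $\sO_Z\to\nu_*\sO_{E^\nu}$, defines a map $j:\omega_{E^\nu}\to\sO_{E^\nu}$. It is an isomorphism at the generic point, and in particular $\sO_{E^\nu}$-linear. Thus $K_{E^\nu}\sim-C$, where $C\geq0$ is the divisor of zeros of $j$.

The canonical class of a resolution of $E^\nu$ is pseudo-effective by \cite{BDPP}. This forces $C=0$, so $j$ is an isomorphism. The canonical class of the resolution is then represented by the discrepancy divisor. A pseudo-effective exceptional divisor is effective \cite[Corollary 13]{KL}, so $E^\nu$ is canonical.

As $j$ is surjective, near each point of $E$ there is a homomorphism $\nu_*\sO_{E^\nu}\to\sO_Z$ which sends $1$ to a unit. Hence $\sO_Z\to\nu_*\sO_{E^\nu}$ is a split injection there. A complement is torsion free and generically zero on $E$, so it vanishes. Thus $\nu$ is an isomorphism onto an open and closed subscheme of $Z$, which must be all of $Z$.
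\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem main}
For an arbitrary cubic fourfold $Y$ the following are equivalent.
\begin{enumerate}
\item $Y$ has at worst simple singularities.
\item $Z(Y)$ is a symplectic variety of dimension $8$.
\item $Z(Y)$ is a normal variety of dimension $8$ with canonical singularities.
\item $Z^\net(Y)$ has an irreducible component which is not uniruled.
\end{enumerate}
If they hold, then $b:Z'(Y)\to Z(Y)$ is a birational morphism of varieties, $Z(Y)$ is smooth along $Y^\reg$, and $Y$ is a Lagrangian subvariety.
\end{theorem}

\begin{proof}
Write $Z=Z(Y)$ and let $f$ be an equation of $Y$. Whenever $\dim Z=8$, flatness gives $Z^\reg=Z\cap\sZ^\sm$, and $\theta|_{Z^\reg}$ is the restriction of a generator of $\omega_Z$.

(1)$\Rightarrow$(3). By Theorems \ref{theorem LL} and \ref{theorem slc} the scheme $Z$ is slc of dimension $8$. The function $v=c\,h^4$ is bounded near $f$, say by $C$. A compact subset of $Z^\reg$ can be moved into the nearby fibers, since $p$ is a submersion along it. Hence $\int_{Z^\reg}\theta\wedge\bar\theta\leq C$. If $Z$ were not normal, it would have normal crossings at the general point of some divisor. A generator of $\omega_Z$ has a simple pole on each of the two branches there, and the integral would diverge. So $Z$ is normal, and irreducible because it is connected. Being square integrable, $\theta$ extends holomorphically to a resolution. Thus $Z$ is canonical.

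(3)$\Rightarrow$(1). By Lemma \ref{lemma estimate} and Proposition \ref{proposition volume}, the function $h$ is bounded near $f$ on a general line through $f$. Apply Lemma \ref{lemma growth}(3).

(2)$\Leftrightarrow$(3). Symplectic singularities are rational and Gorenstein \cite{Be1}, hence canonical. Conversely, assume (3). Then $Z$ has rational Gorenstein singularities, and Proposition \ref{proposition volume} provides a symplectic form $\sigma$ on $Z^\reg$. On a variety with such singularities every $2$-form on the regular part extends to a resolution \cite[Theorem 4]{Na1}.

(1) and (3)$\Rightarrow$(4). A general $S_P$ is smooth, so $Z^\net(Y)$ is a dense open subset of $Z$. A resolution of $Z$ has a non-zero canonical form and is therefore not uniruled.

(4)$\Rightarrow$(3). Some $S_P$ is smooth, so $P$ misses $Y^\sing$ and $\dim Y^\sing\leq1$. By Proposition \ref{proposition flat} the scheme $Z$ is Gorenstein of dimension $8$ with $\omega_Z\cong\sO_Z$. It is connected, and its open subset $Z^\net(Y)$ is smooth. Lemma \ref{lemma uniruled} gives (3).

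Now assume these conditions. In the proof of Proposition \ref{proposition flat} we saw that $Z'(Y)$ has pure dimension $8$, so it is Cohen--Macaulay. As $\dim D(Y)=7$, the integral scheme $Z^\circ(Y)$ is dense in it. Hence $Z'(Y)$ is a variety and $b$ is birational. Smoothness along $Y^\reg$ is Theorem \ref{theorem contraction}(3), and $\sigma$ vanishes on $Y^\reg$ by Proposition \ref{proposition volume}.
\end{proof}

\begin{corollary}\label{corollary resolution}
If $Y$ has at worst simple singularities, then $Z(Y)$ has a projective symplectic resolution which is deformation equivalent to the Hilbert scheme of four points on a K3 surface.
\end{corollary}

\begin{proof}
We argue as in \cite{Le}. By Proposition \ref{proposition flat} the projective symplectic variety $Z(Y)$ is a flat limit of the manifolds $Z(Y')$ with $Y'$ in $\A^\circ$. It has a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. By \cite[Theorem 1 and Corollary 2]{Na2}, such a terminalization of a smoothable symplectic variety is smooth and deformation equivalent to the smoothing. Finally, $Z(Y')$ is of $K3^{[4]}$-type by \cite{AL}.
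\end{proof}

\section{The singular locus}\label{sec singular}

It remains to determine $\sZ^\sm$. When $\dim Z(Y)=8$, its intersection with $Z(Y)$ is the regular locus of $Z(Y)$. We start with a lemma on cubic surfaces.

\begin{lemma}\label{lemma minors}
Let $A\in\Mat$ be stable and $q_1,q_2\in S^2W$. If $q_1$, $q_2$ and the $2\times2$-minors of $A$ have no common zero on $\P(W)$, then the ideal they generate contains $S^3W$.
\end{lemma}

\begin{proof}
Consider the Gulliksen--Neg\aa rd complex of $A$ on $\P(W)$, see \cite[\S2.D]{BV}:
\[
0\to\sO(-6)\to\sO(-4)^{9}\to(\mathfrak{sl}_3\oplus\mathfrak{sl}_3)\otimes\sO(-3)\to\sO(-2)^{9}\to\sO .
\]
The last map is given by the minors, and the previous one by the infinitesimal action on $A$. The complex is self-dual up to a twist, and it is split exact wherever $\rk A\geq2$. Let $C_\bullet$ be its tensor product with the Koszul complex of $q_1,q_2$. At every point one of the two factors is split exact, so $0\to C_6\to\dots\to C_0\to0$ is exact. Moreover $C_\bullet^\vee\cong C_{6-\bullet}(10)$.

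All terms are sums of line bundles on $\P^3$. So the hypercohomology spectral sequence identifies the cokernel of $H^0(C_1(3))\to H^0(C_0(3))=S^3W$ with the fourth homology of the complex $H^3(C_\bullet(3))$. By Serre duality the latter is dual to the second homology of $H^0(C_\bullet(3))$. Now $H^0(C_2(3))=\mathfrak{sl}_3\oplus\mathfrak{sl}_3$, and the differential is injective on this space because $A$ is stable. So the cokernel vanishes.
\end{proof}

\begin{theorem}\label{theorem singular locus}
Let $Y$ be a cubic fourfold. The points of $Z(Y)$ at which $p$ is not smooth are
\begin{enumerate}
\item the singular points of $Y\subset Z(Y)$,
\item the points $(P,[A])\in Z^\circ(Y)$ with $A$ not stable,
\item the points $(P,[A])\in Z^\circ(Y)$ with $A$ stable and $\rk A(x)\leq1$ for some $x\in P\cap Y^\sing$.
\end{enumerate}
In particular, $Z(Y)$ is smooth of dimension $8$ if and only if $Y$ is smooth and contains no plane.
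\end{theorem}

\begin{proof}
Transposition of matrices defines an involution of $\sZ'$ over $G\times\A$; for the involution of the smooth eightfolds and its fixed locus compare \cite{FMOS}. It fixes $\sD$ pointwise. As $(\kappa(y)^\top,t)$ is equivalent to $(\kappa(y),-t)$, it acts by $-1$ on the normal bundle of $\sD$. So it descends to an involution of $\sZ$ over $\A$ whose fixed locus coincides with $\sY$ near $\sY$. If $p$ is smooth at a point of $\sY$, then the tangent space of $\sY$ is the invariant part of that of $\sZ$, and it surjects onto the tangent space of $\A$. Together with Theorem \ref{theorem contraction}(3) this shows that $Y\cap\sZ^\sm=Y^\reg$.

A point of $N$ which does not come from a stable matrix is represented by a block diagonal matrix $\operatorname{diag}(l,A')$ with blocks of sizes $1$ and $2$. For general $l$ and $A'$ the $\Gp_1$-orbit is closed with stabilizer $\C^*$. The non-zero weights on the normal space are $\pm1$. They come from the two off-diagonal blocks, and each has multiplicity $8-4=4$. By Luna's slice theorem $N$ is locally the product of a smooth variety and the cone of $4\times4$-matrices of rank $\leq1$. So $N$ is singular at these points and at their specializations. As $\sZ^\circ$ is locally a product of $N$ with a smooth variety, $p$ is not smooth at the points in (2).

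Let now $A$ be stable. Choose equations $l_1,l_2$ for $P$ and a splitting $V=W\oplus\langle l_1,l_2\rangle$, and write $f=\det A+l_1q_1+l_2q_2$. Varying $A$, the $l_i$ and the $q_i$ gives a submersion onto a neighborhood of our point in $\sZ^\circ$. So the image of $dp$ is the space of cubics in the ideal generated by the $l_i$, the $q_i$ and the $2\times2$-minors of $A$. By Lemma \ref{lemma minors} this is all of $S^3V$ if and only if these forms have no common zero. If $x\in P$ and $\rk A(x)\leq1$, then $f(x)=0$ and $df(x)=q_1(x)l_1+q_2(x)l_2$. So the common zeros are exactly the points $x$ described in (3).

If $Y$ is smooth and contains no plane, every $f|_P$ is irreducible and the list is empty. If $Y$ is singular, there are points of type (1). If $Y$ contains a plane, then some $f|_P$ is a product of a linear and a quadratic form. Every quadratic form in four variables is a $2\times2$-determinant, so there is a point of type (2).
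\end{proof}

\begin{thebibliography}{BLMNPS}

\bibitem[AG]{AG} N.~Addington, F.~Giovenzana, \emph{On the period of Lehn, Lehn, Sorger, and van Straten's symplectic eightfold}, Kyoto J. Math. 63 (2023); arXiv:2003.10984.

\bibitem[AL]{AL} N.~Addington, M.~Lehn, \emph{On the symplectic eightfold associated to a Pfaffian cubic fourfold}, J. Reine Angew. Math. 731 (2017), 129--137.

\bibitem[BB]{BB} W.~Baily, A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966), 442--528.

\bibitem[BLMNPS]{BLMNPS} A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021), 157--325.

\bibitem[Be1]{Be1} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

\bibitem[Be2]{Be2} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

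\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[BJ]{BJ} S.~Boucksom, M.~Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017), 87--139.

\bibitem[Bo]{Bo} J.-F.~Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987), 65--68.

\bibitem[BV]{BV} W.~Bruns, U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[FMOS]{FMOS} L.~Flapan, E.~Macr\`i, K.~O'Grady, G.~Sacc\`a, \emph{The geometry of antisymplectic involutions, II}, arXiv:2309.02238.

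\bibitem[FN]{FN} A.~Fujiki, S.~Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. 7 (1971/72), 637--644.

\bibitem[KMM]{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[KL]{KL} J.~Koll\'ar, M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, in: Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 179--211.

\bibitem[KLSV]{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a, C.~Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier 68 (2018), 2837--2882.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[La1]{La1} R.~Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. 18 (2009), 511--545.

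\bibitem[La2]{La2} R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. 172 (2010), 673--711.

\bibitem[Le]{Le} C.~Lehn, \emph{Twisted cubics on singular cubic fourfolds --- On Starr's fibration}, Math. Z. 290 (2018), 379--388; arXiv:1504.06406.

\bibitem[LLSvS]{LLSvS} C.~Lehn, M.~Lehn, C.~Sorger, D.~van Straten, \emph{Twisted cubics on cubic fourfolds}, J. Reine Angew. Math. 731 (2017), 87--128.

\bibitem[LPZ]{LPZ} C.~Li, L.~Pertusi, X.~Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, Algebr. Geom. 10 (2023); arXiv:1802.01134.

\bibitem[Lo]{Lo} E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. 177 (2009), 213--233.

\bibitem[Na1]{Na1} Y.~Namikawa, \emph{Extension of 2-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001), 123--147.

\bibitem[Na2]{Na2} Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006), 97--110.

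\bibitem[Ou]{Ou} G.~Ouchi, \emph{Lagrangian embeddings of cubic fourfolds containing a plane}, Compos. Math. 153 (2017), 947--972.

\bibitem[Pa]{Pa} S.~G.~Park, \emph{The GIT stability and Hodge structures of hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem[Ta]{Ta} S.~Takayama, \emph{On moderate degenerations of polarized Ricci-flat K\"ahler manifolds}, J. Math. Sci. Univ. Tokyo 22 (2015), 469--489.

\bibitem[To]{To} V.~Tosatti, \emph{Families of Calabi--Yau manifolds and canonical singularities}, Int. Math. Res. Not. 2015, 10586--10594.

\bibitem[Wa]{Wa} C.-L.~Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. 4 (1997), 157--171.

\bibitem[Ya]{Ya} R.~Yamagishi, \emph{Singularities of Fano varieties of lines on singular cubic fourfolds}, arXiv:1712.03546.

\end{thebibliography}

\end{document}
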